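\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}\newcommand{\sM}{\mathsf M}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Diff}{Diff}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Tw}{Tw}\DeclareMathOperator{\tr}{tr}
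\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Sphere decomposition for 3-manifold bundles over classifying spaces of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bregman and Tshishiku proved that a finite group of mapping classes of a reducible 3-manifold $M$ fixes a filling sphere system up to isotopy. They asked whether every $M$-bundle over the classifying space of a finite group $G$ contains a fiberwise filling sphere system. We show that this fails, already for $G=\Z/6$, and we determine all the groups for which it holds. They are the groups of prime power order and the Frobenius groups whose kernel is a $p$-group and whose complement is a $q$-group, with $q$ odd and $(p,q)\ne(2,3)$. These are also exactly the groups for which every bundle of closed orientable 3-manifolds over $BG$ comes from a smooth action.
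\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented 3-manifold and $G$ is a finite group. We ask when a smooth bundle $M\to E\to BG$ can be cut fiberwise into irreducible pieces. A \emph{sphere system} is a finite union $S\subset M$ of disjoint 2-spheres. It is \emph{essential} if none of them bounds a ball, and \emph{filling} if cutting along $S$ and capping off leaves only irreducible manifolds. Write $\Mod(M)=\pi_0\Diff(M)$. Our starting point is the following pair of results.

\begin{thm}\label{thm:known}
Let $M$ be reducible.
\begin{enumerate}
\item[(i)] {\rm(Meeks--Yau \cite{MY})} Each finite subgroup of $\Diff(M)$ leaves some essential, filling sphere system invariant.
\item[(ii)] {\rm(Bregman--Tshishiku \cite[Thm.\ 1.2]{BT})} Each finite subgroup of $\Mod(M)$ leaves some essential, filling sphere system invariant up to isotopy.
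\end{enumerate}
\end{thm}

An $M$-bundle over $BG$ carries more information than a homomorphism $G\to\Mod(M)$, and less than an action. Call the bundle \emph{flat} if it is isomorphic to $EG\times_GM$ for a smooth action of $G$. Say that it has a \emph{sphere decomposition} if its structure group reduces to the setwise stabilizer $\Diff(M,S)$ of an essential, filling sphere system $S$. By (i), flat bundles with reducible fiber have sphere decompositions. By (ii), the monodromy of a bundle never obstructs one. Bregman and Tshishiku ask in \cite[\S1.1]{BT} whether one always exists.

We answer this question for every $G$. Recall that $P\rtimes Q$, with $P,Q\ne1$, is a \emph{Frobenius group} if no nontrivial element of $Q$ commutes with a nontrivial element of $P$.

\begin{thm}\label{thm:main}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every closed, oriented, reducible $3$-manifold $M$, every smooth $M$-bundle over $BG$ has a sphere decomposition.
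\item[(b)] For every closed, oriented $3$-manifold $M$, every smooth $M$-bundle over $BG$ is flat.
\item[(c)] Either $|G|$ is a prime power, or $G$ is a Frobenius group $P\rtimes Q$, where $P$ is a $p$-group, $Q$ is a $q$-group, $q$ is odd and $(p,q)\ne(2,3)$.
\end{enumerate}
\end{thm}

We call the groups in (c) \emph{admissible}. For example, $C_7\rtimes C_3$ and $C_2^3\rtimes C_7$ are admissible. The groups $C_6$, $S_3$ and $A_4$ are not, and neither is any nonsolvable group. In (a) and (b) the structure group is all of $\Diff(M)$, while our counterexamples are oriented bundles.

\subsection{A motivation (homotopy coherent actions)}

Bundles over $BG$ are also called homotopy coherent actions, and the flat ones are called kinetic. Non-kinetic actions of finite groups were recently found on spheres by Krannich--Randal-Williams \cite{KR}, including actions of $\mathrm{SL}_2(\F_5)$ on $S^2$, and on 4-manifolds by Kang--Park--Taniguchi \cite{KPT}. Theorem \ref{thm:main} lists the finite groups that have such actions on closed orientable 3-manifolds. It also shows that each of these groups has one for which the equivariant sphere theorem fails.

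Our positive results rest on work of Boyd--Bregman--Steinebrunner \cite{BBS1,BBS2}, who describe $B\Diff(M)$ by sphere systems and handle attachments, and on the generalized Sullivan conjecture. The prime power case follows quickly from these. Most of the paper concerns groups whose order has two or more prime divisors.

\subsection{\boldmath Case study: $G=\Z/6$}

Here is the idea behind the simplest counterexample. The manifold $M=(S^1\times S^2)^{\#2}$ has a circle action whose quotient is a pair of pants, with three fixed circles. Let $\Z/2$ act through this circle action, and let $\Z/3$ act through its conjugate by a large power of a handle slide. Since $B\Z/2\vee B\Z/3\to B\Z/6$ is a homology equivalence, the two actions combine to a map $B\Z/6\to B\Diff_0(M)$. Smith theory shows that each sphere of a sphere decomposition can have at most two essential intersections with the fixed circles of either action. No filling system satisfies both conditions. Combining primes in this way is a standard use of the arithmetic square.

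\subsection{Frobenius groups}

For an admissible Frobenius group $P\rtimes Q$, a bundle is determined by its monodromy and by actions of $P$ and $Q$. We merge these two actions, one isotropy type at a time. This is possible because no element of order $q$ in $\Or(4)$ acts nontrivially on a finite $p$-subgroup.

One further family remains: the groups $V\rtimes(Q\rtimes R)$ of odd order built from two Frobenius groups, such as $C_3^3\rtimes(C_{13}\rtimes C_3)$. Here the counterexample agrees with a single flat bundle over every Sylow subgroup. We detect it by a trace of the Fox Jacobian, in the spirit of Morita \cite{Morita}.

\subsection{Section outline}

Section \ref{sec:hfp} collects facts about homotopy fixed points. Section \ref{sec:counter} gives counterexamples for groups containing $C_{pq}$, a dihedral group of order $2q$, or $A_4$. Sections \ref{sec:prime}--\ref{sec:frob} prove (c)$\Rightarrow$(b): first for prime manifolds, then for $p$-groups, then for Frobenius groups. Section \ref{sec:double} treats the remaining family, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

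\section{Homotopy fixed points}\label{sec:hfp}

Consider a fibration over $BG$ with fiber $X$, such as the Borel construction $X_{hG}$ of a $G$-space. For $L\le G$, write $X^{hL}$ for its space of sections over $BL$. Given a prime $p$, let $\wh X$ be the Bousfield--Kan $p$-completion \cite{BK}. It has the same components as $X$.

\begin{lem}\label{lem:mix}
If $X$ is simply connected, then $\pi_0X^{hG}\to\pi_0X[1/p]^{hG}\times\pi_0\wh X^{hG}$ is a bijection. The first factor is a point if $G$ is a $p$-group, and the second is a point if $p\nmid|G|$.
\end{lem}

\begin{proof}
The space $X$ is the homotopy pullback of $X[1/p]\to\wh X[1/p]\leftarrow\wh X$, by the arithmetic square \cite{DDK}. If $Z$ is simply connected and $|G|$ acts invertibly on its homotopy groups, then $Z^{hG}$ is simply connected, by obstruction theory. Applied to the rational space $\wh X[1/p]$, this gives the bijection. Applied to the other two spaces, it gives the last sentence.
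\end{proof}

We call a $G$-space \emph{finite-dimensional} if it is joined to a finite-dimensional $G$-CW complex by $G$-maps that are weak equivalences on all fixed sets.

\begin{thm}[Generalized Sullivan conjecture \cite{Carlsson,DMN,Lannes}]\label{thm:sullivan}
If $P$ is a finite $p$-group and $X$ is a finite-dimensional $P$-space, then the natural map $\wh{X^P}\to\wh X^{hP}$ is a weak equivalence.
\end{thm}

\begin{cor}\label{cor:pi0}
In this situation $\pi_0X^P\to\pi_0X^{hP}$ is surjective. It is bijective if $X$ is simply connected.
\end{cor}

\begin{proof}
The simply connected case follows from Lemma \ref{lem:mix} and Theorem \ref{thm:sullivan}. In general, a homotopy fixed point determines an invariant component and a lift of the action to its universal cover, and the point lifts to that cover.
\end{proof}

The next lemma is a standard consequence of the stable element formula.

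\begin{lem}\label{lem:stable}
Let $C\le H$ have index prime to $p$, and suppose that $C\cap hCh^{-1}=1$ for all $h\notin C$. For a $\Z_{(p)}H$-module $A$, the restriction $H^n(H;A)\to H^n(C;A)$ is an isomorphism for $n\ge1$. Hence $H^n(H,C;A)=0$ for $n\ge2$.
\end{lem}

\begin{lem}\label{lem:detect}
Let $G=P\rtimes Q$ be a Frobenius group and let $X$ be simply connected. Then $\pi_0X^{hG}\to\pi_0X^{hP}\times\pi_0X^{hQ}$ is injective.
\end{lem}

\begin{proof}
Take two sections with the same image. The paths between them form a fibration over $BG$ whose fiber $Z$ is a torsor under $\Omega X$. It has sections over $BP$ and over $BQ$, and we need one over $BG$. We construct compatible sections $u_n$ of the Postnikov stages $Z_n$ whose restrictions to $BP$ and $BQ$ lift to $Z$. We start from $Z_0=*$.

Suppose $u_n$ is given and put $A=\pi_{n+1}Z$. By Lemma \ref{lem:stable} and the transfer,
\[H^i(G;A)=H^i(P;A)^Q\oplus H^i(Q;A)\qquad(i\ge1).\]
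So the obstruction to lifting $u_n$ vanishes. One lift identifies the set of lifts with $H^{n+1}(G;A)$. Over $BP$, the lifts that lift further to $Z$ form a coset of a subgroup of $H^{n+1}(P;A)$, because $Z$ is a torsor. This coset is $Q$-invariant, so it contains an invariant element by averaging. Combine that element with a class over $BQ$ that lifts to $Z$. This defines $u_{n+1}$.
\end{proof}

\section{Bundles without a sphere decomposition}\label{sec:counter}

\begin{prop}\label{prop:counter}
Suppose that $G$ has a subgroup $H$ which is cyclic of order $pq$ for distinct primes $p,q$, dihedral of order $2q$ for an odd prime $q$, or isomorphic to $A_4$. Then for some $n\ge2$ there is an oriented $(S^1\times S^2)^{\#n}$-bundle over $BG$ with no sphere decomposition. If $G=H$ is cyclic, one can take $n=2$.
\end{prop}

\subsection{The construction}

In each case $H=K\rtimes C$, where $K$ is a $q$-group and $C$ has prime order $p\ne q$. (For $A_4$ we have $q=2$ and $p=3$.) Let $C'$ be the normalizer of $C$. Then $C'=H$ in the cyclic case, and $C'=C$ otherwise.

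Embed $H$ in $\SO(3)$ and let it act on $S^3\subset\R\oplus\R^3$, fixing the poles $\mathbf n$ and $\mathbf s$. The fixed circle of $C$ consists of two arcs from $\mathbf n$ to $\mathbf s$, whose interior points have stabilizer $C'$. Attach a $C'$-invariant handle $S^2\times I$ at two points of one arc, together with its $H$-translates. Call the other arc $\delta$. Remove an invariant open ball $D_{\mathbf n}$ about $\mathbf n$. Choose $g_1,\dots,g_m$ which together with $H$ generate $G$, and remove $2m$ free orbits of open balls. Call the resulting $H$-manifold $U$. We have
\[\pi_1(U_{hH})=H*_{C'}(C'\times\langle a\rangle),\]
where $a\in\pi_1(U)$ runs over the handle.

Let $X$ be the universal cover of the space of orientation-preserving embeddings of $D^3$ in the interior of $U$. The group $H$ acts on embeddings by conjugation, fixing a standard embedding at $\mathbf s$. Lift the action to $X$ so that it fixes a lift $\iota_0$ of this embedding. The deck group is a central extension of $\pi_1(U)$ by $\Z/2$. So if $\tilde a$ lifts $a$, then $\tilde a^2$ commutes with $C'$, and $\iota_1=\tilde a^8\iota_0$ is fixed by $C'$. By Lemma \ref{lem:stable} and obstruction theory, $\iota_1$ extends to a point of $\wh X^{hH}$. Combining it with $\iota_0\in X[1/p]^{hH}$, Lemma \ref{lem:mix} gives
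\[\sigma\in X^{hH}\quad\text{with}\quad\sigma|_C\simeq\iota_1,\qquad\sigma|_K\simeq\iota_0.\]

The section $\sigma$ embeds $D^3_{hH}$ fiberwise in $U_{hH}$. Remove its interior, and glue the new boundary to $(\partial D_{\mathbf n})_{hH}$ by the equivariant map that reflects in the equator. This gives an oriented bundle $E_0\to BH$. Compose with the finite cover $BH\to BG$. The boundary of the resulting bundle is the Borel construction of $2m$ free $G$-orbits of spheres. Glue the $(2i-1)$st orbit to the $2i$th with a shift by $g_i$. We obtain an oriented bundle $E\to BG$ with connected fiber $M=(S^1\times S^2)^{\#n}$. If $G=H$ is cyclic we take $m=0$, and then $n=2$.

Put $\Gamma=\pi_1(M)$ and $\Delta=\pi_1(E)$. Then $\Delta$ contains
\[\pi_1(E_0)=\big\langle\,H*_{C'}(C'\times\langle a\rangle),\ t\ \big|\ [t,H]=1\,\big\rangle,\]
where $t\in\Gamma$ runs through the neck created by $\sigma$. The elements $a,t$ generate a free group of rank two.

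Over every subgroup of $H$ of prime order, $\sigma$ is homotopic to a constant section. So $E$ is flat over $BC$, and in the cyclic case also over $BK$. We read off the fixed sets in the universal cover $\wt M$. Lift $\delta$ to an arc fixed by $C<\Delta$. For the flat structure over $BC$, the ball at $a^8\mathbf s$ is glued to the ball at $t\mathbf n$, so the fixed arc $a^8\delta$ continues as $t\delta$. Therefore:
\begin{enumerate}
\item[(F1)] some component of $\wt M^C$ is a line invariant under $ta^{-8}$;
\item[(F2)] in the cyclic case, for the flat structure over $BK$, some component of $\wt M^K$ is a line invariant under $t$.
\end{enumerate}

\subsection{The obstruction}

Suppose that $E$ has a sphere decomposition. Then $\Delta$ acts on the tree $T$ dual to the spheres in $\wt M$, with finite stabilizers, and $\Gamma$ acts freely.

\begin{lem}\label{lem:twolines}
Let $J<\Delta$ have prime order $\ell$, and suppose that $E$ is flat over the image of $J$ in $G$. Let $L_1,L_2,L_3$ be distinct components of $\wt M^J$. Let $b_i\in\Gamma$ be a nontrivial element that commutes with $J$ and preserves $L_i$. Then the axes of $b_1,b_2,b_3$ in $T$ have no common edge.
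\end{lem}

\begin{proof}
Suppose that $e$ is a common edge. The group $J$ fixes each axis pointwise, so it fixes $e$. Thus $e$ splits $\wt E/J\simeq\wt M_{hJ}$ as $E_+\cup E_-$, where $E_+\cap E_-$ is an $S^2$-bundle over $BJ$. With coefficients in $\F_\ell$, the group $H_4(E_+\cap E_-)$ has dimension at most two.

A point of $L_i$ gives a map $BJ\to\wt M_{hJ}$. Let $c_i$ be the image of a generator of $H_4(BJ)$. The $c_i$ are linearly independent, because $H_5^J(\wt M,\wt M^J)=H_5(\wt M/J,\wt M^J)=0$. The element $b_i$ acts on $\wt E/J$ and fixes $c_i$. Large positive and negative powers of $b_i$ move a cycle representing $c_i$ to opposite sides of $e$. So $c_i$ comes from both $E_+$ and $E_-$. By Mayer--Vietoris, it comes from $E_+\cap E_-$. This contradicts the dimension bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Identify the axis $\alpha$ of $a$ with $\R$, so that $a$ translates by $d>0$. Let $\pr:T\to\alpha$ be the nearest point projection.

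We claim that for $b=t$ and for $b=ta^{-8}$, the axis of $b$ meets $\alpha$ in length at most $2d$. Otherwise the axes of $b$, $aba^{-1}$ and $a^2ba^{-2}$ share an edge. For $b=ta^{-8}$, this contradicts Lemma \ref{lem:twolines} applied to the line in (F1) and its translates by $a$ and $a^2$. For $b=t$ in the cyclic case, use (F2) instead. For $b=t$ in the other cases, the shared edge would be fixed by $\langle H,aHa^{-1}\rangle=H*_CH$, which is infinite. This proves the claim.

For any $b\ne1$ in $\Gamma$, the sets $\pr(b\alpha)$ and $\pr(b^{-1}\alpha)$ both meet the projection of the axis of $b$. Indeed, if the axis meets $\alpha$, then it meets $b^{\pm1}\alpha$. If it does not, then the axis, the line $b^{\pm1}\alpha$ and the bridge between them all project to one point.

Put $I=\pr(t\alpha)$ and $I'=\pr(t^{-1}\alpha)$. Each has length at most $d$, since otherwise one of the nontrivial elements $a^{-1}ta^{\pm1}t^{-1}$ would fix a point. Taking $b=t$ gives $\operatorname{dist}(I,I')\le2d$. Taking $b=ta^{-8}$ gives $\operatorname{dist}(I,I'+8d)\le2d$. Hence $8d\le2d+d+2d+d$, a contradiction.
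\end{proof}

\section{Prime manifolds}\label{sec:prime}

The restrictions on $p$ and $q$ in Theorem \ref{thm:main} enter through the following lemma.

\begin{lem}\label{lem:O4}
Let $p\ne q$ be primes with $q$ odd and $(p,q)\ne(2,3)$. Let $L$ be the quotient of a closed subgroup of $\Or(4)$ by a finite normal subgroup, and let $A<L$ be a finite $p$-group. If $g\in L$ normalizes $A$ and induces an automorphism of $q$-power order, then $g$ centralizes $A$.
\end{lem}

\begin{proof}
Each component of the normalizer of $A$ contains an element of finite order, so we may assume that $g$ has $q$-power order. Suppose that it acts nontrivially. Replacing $A$ by $[A,g]$, we may assume that $A=[A,g]\ne1$. Then $A\langle g\rangle$ has a chief factor of $p$-power order on which $g$ acts nontrivially. It also has no subgroup of index two. So it is a quotient of a finite subgroup of $\SO(4)$, and hence of a finite subgroup of $S^3\times S^3$.

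Every chief factor of such a subgroup, with its induced automorphism group, is a chief factor of one of the two projections to $S^3$. For finite subgroups of $S^3$, the automorphism group induced on an abelian chief factor is a 2-group, except that on a factor $C_2\times C_2$ it is a subgroup of $S_3$. This forces $(p,q)=(2,3)$.
\end{proof}

\begin{prop}\label{prop:prime}
Let $G$ be admissible and let $N$ be a closed, orientable, prime $3$-manifold, or $S^3$. Then every $N$-bundle over $BG$ is flat. If $N$ is spherical, the action can be taken to be isometric.
\end{prop}

\begin{proof}
We use the known homotopy types of $\Diff(N)$. These are due to Waldhausen, Hatcher, Ivanov, Gabai, Hong--Kalliongis--McCullough--Rubinstein, McCullough--Soma, Bamler--Kleiner and others; see \cite{survey} and \cite[\S4]{BBS1}.

\emph{Aspherical $N$.} Here $\Diff(N)$ is equivalent to the space of self homotopy equivalences. So a bundle is determined by the extension $1\to\pi_1N\to\Delta\to G\to1$, and we must realize this extension by an action.

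If $N$ is not Seifert fibered, then $\pi_1N$ has trivial center, and it suffices to realize $G\to\Out(\pi_1N)$. This is Mostow rigidity if $N$ is hyperbolic, and Zimmermann's theorem \cite{Zim} if $N$ is Haken. The action can be taken to be smooth \cite{Pardon}.

If $\pi_1N$ is virtually abelian, use Bieberbach's theorem. For the other Seifert manifolds, use the Seifert construction \cite{LR}, as follows. The fiber subgroup $Z\cong\Z$ is normal in $\Delta$. The quotient $\Delta/Z$ acts properly and cocompactly on the Euclidean or hyperbolic plane, by Bieberbach or Kerckhoff \cite{Kerckhoff}. A partition of unity shows that $H^2(\Delta/Z;C^\infty(\R^2))=0$, where the coefficients are twisted by the action on $Z$. So the action lifts to a proper action of $\Delta$ on $\R^2\times\R$. The quotient by $\pi_1N$ is diffeomorphic to $N$ by a map inducing the identity on $\pi_1$.

\emph{Spherical $N$.} Here $\Diff(N)\simeq\Isom(N)$. For a finite $p$-group $P$ and a compact Lie group $L$, conjugacy classes of homomorphisms $P\to L$ correspond bijectively to $[BP,BL]$, by Dwyer--Zabrodsky \cite{DZ}. This settles the prime power case.

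Let $G=P\rtimes Q$ be Frobenius. The restriction of a bundle $\xi$ to $BP$ comes from some $\rho:P\to\Isom(N)$ whose conjugacy class is $Q$-invariant. Then $\ker\rho$ is $Q$-invariant, and by Lemma \ref{lem:O4} the group $Q$ acts trivially on $P/\ker\rho$. Hence $\rho$ is trivial. Now compare $\xi$ with the pullback of $\xi|_{BQ}$ along $G\to Q$. They are two lifts to $B\Diff(N)$ of the same map $BG\to B\Mod(N)$, and they agree over $BP$ and over $BQ$. By Lemma \ref{lem:detect} with $X=B\Diff_0(N)$, they are isomorphic. So $\xi$ is flat.

\emph{$N=S^1\times S^2$.} The structure group reduces to $\Map(S^1,\Or(3))\rtimes\Or(2)$ \cite{Hat81}. So the bundle is the sphere bundle of a rank three vector bundle $\eta$ over the total space of a circle bundle. Over $BP$, for $P$ a $p$-group, the circle bundle is flat. Its total space $S^1_{hP}$ is a graph of classifying spaces of subgroups of $P$. Over each of these, $\eta$ is flat. Each gluing isomorphism is homotopic to an equivariant linear map, by Corollary \ref{cor:pi0} applied to $\Or(3)$. So $\eta$ comes from an equivariant vector bundle over $S^1$, as required.

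If $G=P\rtimes Q$ is Frobenius, the argument above shows first that $P\to\Or(2)$ is trivial, and then that $P\to\Or(3)$ is trivial. We conclude by Lemma \ref{lem:detect} as before.
\end{proof}

\section{The space of handle attachments}\label{sec:model}

From now on $M$ is a nontrivial connected sum, so $\Gamma=\pi_1(M)$ has trivial center. Let $N$ be the disjoint union of the irreducible summands of $M$; it may be empty. We describe a version of the fiber sequence of \cite{BBS2} on which finite groups act strictly.

Let $\Sep_k(M)$ be the space of chains $S_0\subsetneq\dots\subsetneq S_k$ of essential, filling sphere systems without parallel spheres. It is empty for large $k$.

\begin{thm}[Boyd--Bregman--Steinebrunner \cite{BBS1}]\label{thm:BBS}
The realization $\|\Sep_\bullet(M)\|$ is weakly contractible.
\end{thm}

A \emph{M\"obius ball} in $N$ is an embedding $D^3\to N$, taken up to M\"obius transformations of $D^3$. A \emph{gluing datum} $z$ consists of the following:
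\begin{itemize}
\item a finite union $\Sigma$ of round 3-spheres;
\item finitely many disjoint balls, M\"obius in $N$ and round in $\Sigma$, with at least three on each component of $\Sigma$;
\item a pairing of the balls, with a M\"obius identification of the boundaries of each pair.
\end{itemize}
Removing the interiors of the balls and gluing gives a smooth manifold $M_z$ with a sphere system $S_z$. Isomorphisms of data are the identity on $N$ and M\"obius on $\Sigma$.

If $S\subset S_z$ is a filling subsystem, we can \emph{forget} the other spheres. To do so, repeatedly identify a punctured component of $\Sigma$ with a subset of the ball to which it is glued. This gives a datum $z'$ and a canonical identification $(M_{z'},S_{z'})=(M_z,S)$.

Let $\cW_k$ be the space of isomorphism classes of triples consisting of a datum $z$, a diffeomorphism $M_z\to M$, and a chain in $\Sep_k(M)$ whose last term is the image of $S_z$. Forgetting makes $\cW_\bullet$ a semisimplicial space with an action of $\Diff(N)\times\Diff(M)$. Let $\cW$ be its realization.

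The map $\cW_k\to\Sep_k(M)$ is a fiber bundle, being equivariant with locally retractile target \cite[\S2.2]{BBS1}. A point of a fiber is specified by four choices. M\"obius structures on the spheres are a contractible choice by Smale \cite{Smale}. Compatible round structures on the simply connected pieces are a contractible choice by Hatcher \cite{Hat83}. Collars are a contractible choice. Finally, the identifications of the other pieces, capped off, with $N$ form a $\Diff(N)$-torsor. Hence $(\cW_k)_{h\Diff(N)}\simeq\Sep_k(M)$, and Theorem \ref{thm:BBS} gives
\begin{equation}\label{eq:model}
\cW_{h(\Diff(N)\times\Diff(M))}\simeq B\Diff(M).
\end{equation}
In particular every $M$-bundle has an associated $N$-bundle. This is the splitting map of \cite{BBS2}.

Suppose that $G$ acts on $N$. Define a $G$-space by
\[
\cH=\cW/\Diff(M)\ \text{ if }N\ne\varnothing,\qquad
\cH=\big(\cW\times\Map(G,\Fr M)\big)/\Diff(M)\ \text{ if }N=\varnothing,
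\]
where $\Fr M$ is the frame bundle. In both cases $\Diff(M)$ acts freely. If $N\ne\varnothing$, this is because a datum has no automorphisms. If $N=\varnothing$, the automorphism group of a datum is compact, so it acts freely on frames. Thus $\cH$ carries a $G$-equivariant bundle whose fiber at $z$ is $M_z$. It is the realization of a semisimplicial $G$-space $\cH_\bullet$.

\begin{lem}\label{lem:fd}
The $G$-space $\cH$ is finite-dimensional. Every $M$-bundle over $BG$ whose associated $N$-bundle is $N_{hG}$ is pulled back from $\cH_{hG}$ along a point of $\cH^{hG}$.
\end{lem}

\begin{proof}
If $N=\varnothing$, each $\cH_k$ is a finite-dimensional manifold with a smooth action. Otherwise, choose for each sphere of $S_z$ a point of the hyperbolic space that it bounds. This is an equivariantly contractible choice, and it makes each ball in $N$ an embedding modulo $\Or(3)$. Now replace these embeddings by their derivatives at the center. By the equivariant tubular neighborhood theorem, this is a weak equivalence on all fixed sets. The result is again a finite-dimensional smooth $G$-manifold. There are only finitely many $k$, so the first claim follows.

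If $N\ne\varnothing$, the second claim follows from \eqref{eq:model}. If $N=\varnothing$, the space of lifts of a bundle is $\Map(G,\Fr M)^{hG}\simeq\Fr M$, which is not empty.
\end{proof}

Now let $G$ be admissible and let $\xi$ be an $M$-bundle over $BG$. Subgroups of $G$ are admissible, so Proposition \ref{prop:prime} applies to each component of $N$ and its stabilizer. Thus the associated $N$-bundle comes from an action, isometric on the spherical components. By Lemma \ref{lem:fd}, the bundle $\xi$ comes from some $x\in\cH^{hG}$.

\begin{prop}\label{prop:pgroup}
If $|G|$ is a prime power, then $\xi$ is flat.
\end{prop}

\begin{proof}
By Corollary \ref{cor:pi0}, $x$ is homotopic to a fixed point $z$. Then $G$ acts on $M_z$, and $\xi\cong EG\times_GM_z$.
\end{proof}

We fix some notation for the next two sections. Let $\cX$ be the universal cover of the component of $\cH$ containing $x$. The section $x$ lifts the action of $G$ to $\cX$, and becomes a point of $\cX^{hG}$. Let $\cE\to\cX$ be the tautological bundle. The image of $\pi_2\cX\to\Gamma$ is central, so $\pi_1\cE=\Gamma$. The lifts of $G$ to the universal cover of $\cE$ form a group $\Delta$, with
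\[1\to\Gamma\to\Delta\to G\to1.\]
Write $\Delta_L$ for the preimage of $L\le G$.

The fiber $\wt M_z$ is a connected sum, along a tree, of 3-spheres and of universal covers of components of $N$. We call the vertices of the second kind \emph{special}. The union of the special vertex manifolds is a covering space of $N$ that varies continuously with $z$. As $\cX$ is simply connected, it is a fixed manifold $\wt N$, on which $\Delta$ acts.

We also need the kernel $\Tw$ of $\Mod^+(M)\to\Out(\Gamma)$. It is generated by sphere twists \cite[Prop.\ 2.1]{HW}. The twists about the boundary spheres of a punctured 3-sphere have trivial product. So adding a sphere to a filling system does not change the group generated by its twists. By Theorem \ref{thm:BBS}, the twists in any one filling system therefore generate $\Tw$. In particular, $\Tw$ is a finite elementary abelian 2-group.

\section{Admissible Frobenius groups}\label{sec:frob}

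\begin{prop}\label{prop:frob}
If $G=P\rtimes Q$ is an admissible Frobenius group, then $\xi$ is flat.
\end{prop}

The group $Q$ is cyclic, being a Frobenius complement of odd prime power order. The group $G$ has no subgroup of index two. So all actions in this section preserve orientation, and we require the same of all diffeomorphisms.

\subsection{Attachments and moves}

Let a group $L$ act properly and cocompactly on an oriented 3-manifold $W$, which may be disconnected or empty. An \emph{attachment} $\bA$ to $W$ consists of finitely many $L$-orbits of \emph{cells}, of two kinds.
\begin{itemize}
\item A \emph{sphere} is an oriented round 3-sphere, on which its finite stabilizer acts orthogonally.
\item A \emph{handle} is a pair of points, its \emph{feet}, lying in $W$ or in the spheres, with an orientation-reversing isomorphism between their tangent spaces.
\end{itemize}
The data are $L$-invariant, all feet are distinct, and no element exchanges the feet of a handle. So a handle has the same stabilizer as each of its feet. Equivariant connected sum produces an $L$-manifold $W\#\bA$. The \emph{dual graph} has the components of $W$ and the spheres as vertices, and the handles as edges.

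A \emph{move} is an equivariant isotopy of $\bA$, a cancellation, or the inverse of a cancellation. A \emph{cancellation} involves a sphere $u$ and a handle $e$ with $L_u=L_e$, where $e$ joins $u$ to a vertex outside the orbit of $u$. It deletes the orbits of $u$ and $e$, and transfers the other feet on $u$ to a small ball about the far foot of $e$. Moves do not change $W\#\bA$, up to equivariant diffeomorphism.

A point $z\in\cX^L$ gives a $\Delta_L$-attachment to $\wt N$ with result $\wt M_z$. To obtain it, replace the balls by invariant centers, and insert a sphere in the middle of each handle so that no feet are exchanged. Points in one component of $\cX^L$ give attachments related by moves. Indeed, they are joined by paths in level zero and by forgetting invariant families of spheres. Forgetting collapses subtrees, each of which is finite or has a single special vertex. Each subtree has a center fixed by its stabilizer, and we can cancel from the leaves towards the center.

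\begin{lem}\label{lem:free}
Suppose that the stabilizers of the components of $W$ act effectively, and are nontrivial, freely indecomposable and not infinite cyclic. Suppose that $L$ is finitely generated and is not infinite cyclic. Let $\bA,\bA'$ be attachments whose cells have trivial stabilizers and whose dual graphs are trees. Then $W\#\bA$ and $W\#\bA'$ are equivariantly diffeomorphic.
\end{lem}

\begin{proof}
After cancellations, both trees lie in the outer space of the Grushko decomposition of $L$. This space is connected \cite{GL}, so the trees are related by collapses and expansions within it. In each vertex manifold, the points with trivial stabilizer form the complement of a graph, so they form a connected 3-manifold. Hence feet can be brought together, and each collapse or expansion is realized by moves. For the same reason, and because $\SO(3)$ is connected, attachments with the same dual tree are isotopic.
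\end{proof}

Note that a group satisfies the indecomposability hypothesis if it acts on a tree with nontrivial edge stabilizers and with vertex stabilizers that are one-ended or finite and nontrivial. Such a group fixes a point whenever it acts on a tree with trivial edge stabilizers.

\subsection{Normalizers}

Put $\Lambda=\Delta_P$ and $\Lambda'=\Delta_Q$, and choose $\tau\in\Delta$ mapping to a generator of $Q$. By Corollary \ref{cor:pi0}, the restrictions of $x$ to $P$ and $Q$ are represented by fixed points $y\in\cX^P$ and $y'\in\cX^Q$. Moreover, the component of $y$ in $\cX^P$ is $G$-invariant. Let $\bA$ and $\bA'$ be the attachments given by $y$ and $y'$. Then
\begin{equation}\label{eq:inv}
\tau\bA\text{ is related to }\bA\text{ by moves.}
\end{equation}
Our first goal is the following.

\begin{prop}\label{prop:merge}
There is a $\Delta$-manifold $W^*$ that is $\Lambda$-equivariantly diffeomorphic to $\wt M_y$ and $\Lambda'$-equivariantly diffeomorphic to $\wt M_{y'}$.
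\end{prop}

A subgroup $K<\Lambda$ with $K\cap\Gamma=1$ is a finite $p$-group, so it fixes a vertex of the dual tree of $\bA$. If the vertex manifold is $S^3$, we get a representation $K\to\SO(4)$. If it is $\R^3$, the fixed set is nonempty and connected by Smith theory, and we take the tangent representation plus a trivial line.

Let $\chi(h)$ denote the trace of $h\in K$ in this representation. Across a handle fixed by $h$, both vertices give the value $1+\tr(dh)$. So $\chi(h)$ depends only on $h$, and moves do not change it. By \eqref{eq:inv}, $\chi$ is invariant under conjugation by $\Delta$.

The kernel $P_0$ of the action of $\Lambda$ on $\wt M_y$ consists of the elements with $\chi=4$, so it is normal in $\Delta$. If $P_0$ maps onto $P$, then $\Delta/P_0=\Lambda'$, and $W^*=\wt M_{y'}$ proves Proposition \ref{prop:merge}. Otherwise $G/P_0$ is again an admissible Frobenius group, and we replace $\Delta$ by $\Delta/P_0$. So we may assume that $\Lambda$ acts effectively.

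\begin{lem}\label{lem:norm}
\begin{enumerate}
\item[(i)] If $1\ne K<\Lambda$ and $K\cap\Gamma=1$, then the normalizer of $K$ in $\Delta$ lies in $\Lambda$.
\item[(ii)] A subgroup of $\Delta$ meeting $\Gamma$ trivially either lies in $\Lambda$, or is a cyclic $q$-group conjugate into $\Lambda'$.
\item[(iii)] The group $\Lambda'$ acts effectively on $\wt M_{y'}$.
\end{enumerate}
\end{lem}

\begin{proof}
An element outside $\Lambda$ that normalizes $K$ induces a nontrivial automorphism of $q$-power order, because $G$ is Frobenius. This automorphism preserves the faithful character $\chi|_K$, so it is induced by conjugation in $\Or(4)$. This contradicts Lemma \ref{lem:O4}, and (i) follows. For (ii), apply (i) to the intersection of the subgroup with $\Lambda$.

For (iii), an element acting trivially centralizes $\Gamma$. The centralizer of $\Gamma$ is normal in $\Delta$ and meets $\Gamma$ trivially. By (i), it meets $\Lambda$ trivially. So it embeds as a normal $q$-subgroup of $G$, and is trivial.
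\end{proof}

\subsection{\boldmath Extending the $p$-singular cells}

For $k\ge1$, let $W^k$ be obtained from $\wt N$ by attaching those cells of $\bA$ whose stabilizers have order greater than $k$. Its components are simply connected. For $k\ge2$ we have $W^{k-1}=W^k\#\bA_k$, where $\bA_k$ consists of the cells with stabilizers of order $k$.

Let $\cZ$ be the set of $\Lambda$-attachments to $W^k$ with all stabilizers of order $k$, modulo moves through such attachments. Cells with nonconjugate stabilizers never meet, so $\cZ$ is a product of factors indexed by the $\Lambda$-conjugacy classes of stabilizers. Let $\cK$ be the group of diffeomorphisms of $W^k$ that commute with $\Lambda$.

\begin{lem}\label{lem:two}
For $k\ge2$, the group $\cK$ acts on $\cZ$ through a locally finite $2$-group.
\end{lem}

\begin{proof}
The stabilizer of a component $W_0$ of $W^k$ either meets $\Gamma$ nontrivially or has order greater than $k$. So it fixes no edge of the dual tree that leaves $W_0$, and it preserves no other component. Hence each $\kappa\in\cK$ preserves $W_0$. Also $\kappa$ fixes the ends of $W_0$, since it commutes with a cocompact action and so has bounded displacement.

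The manifold $W_0$ is a connected sum of copies of $S^3$ and $\R^3$ along a tree, so its end compactification is $S^3$. A nontrivial point stabilizer is a $p$-subgroup of $\SO(3)$. By Smith theory, its fixed set in this 3-sphere is a circle if it is cyclic, and two points otherwise. Let $\cK_1\le\cK$ consist of the elements that preserve the orientations of all these circles and fix all these points. Then $\cK/\cK_1$ is an elementary abelian 2-group.

An element of $\cK_1$ is an orientation-preserving homeomorphism of each circle, and it fixes all ends and all points with larger stabilizer. So its restriction to the singular set is equivariantly isotopic to the identity. It therefore preserves the isotopy class of each invariant configuration of feet in the singular set.

Fix one such class. The isotopy classes of configurations in it with equivariant frames at the feet form a torsor under a quotient of a product of groups $\pi_0Z_{\SO(3)}(K)$. Here $K$ runs over stabilizers of feet and $Z$ denotes the centralizer. These groups are elementary abelian 2-groups. The action of $\cK_1$ commutes with them, so it is by translations. An attachment is determined by its framed feet in $W^k$ and by data that $\cK$ does not affect. Thus $\cK$ acts on $\cZ$ through a metabelian group of exponent dividing four, and such a group is locally finite.
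\end{proof}

\begin{lem}\label{lem:pcells}
There is a $\Delta$-attachment $\bB$ to $\wt N$, whose cell stabilizers are nontrivial subgroups of $\Lambda$, such that $\wt N\#\bB$ is $\Lambda$-equivariantly diffeomorphic to $W^1$.
\end{lem}

\begin{proof}
We prove the same statement for $W^k$ by downward induction. For large $k$ we have $W^k=\wt N$. Suppose that it holds for some $k\ge2$. In particular, the action of $\Lambda$ on $W^k$ extends to $\Delta$.

Consider the effect of a move of $\bA$ on the pair $(W^k,[\bA_k])$. An isotopy, or a cancellation with stabilizer of order greater than $k$, changes the pair by an equivariant diffeomorphism. A cancellation with stabilizer of order $k$ is a move of $\bA_k$. The other cancellations have no effect. So \eqref{eq:inv} gives a diffeomorphism $f$ of $W^k$ that fixes $[\bA_k]\in\cZ$ and satisfies $f\gamma f^{-1}=\tau\gamma\tau^{-1}$ for all $\gamma\in\Lambda$. Then $\tau^{-1}f\in\cK$.

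The group $\Lambda$ acts trivially on $\cZ$, so $\tau$ acts with $q$-power order. By Lemma \ref{lem:two}, the permutation group of $\cZ$ generated by $\tau$ and $f$ has the form $D\langle\tau\rangle$, where $D$ is a finite normal 2-subgroup of elements coming from $\cK$. Both $\langle\tau\rangle$ and a subgroup of $\langle f\rangle$ are Sylow $q$-subgroups of it, so they are conjugate by an element of $D$. After composing the identification of $W^k$ with an element of $\cK$, we may therefore assume that $\Delta$ fixes $[\bA_k]$.

By Lemma \ref{lem:norm}(i), the group $\Delta/\Lambda$ permutes the $\Lambda$-conjugacy classes of cell stabilizers freely. Choose one class in each orbit, take the cells of $\bA_k$ belonging to these classes, and induce from $\Lambda$ to $\Delta$. This gives a $\Delta$-attachment. As a $\Lambda$-attachment it represents $[\bA_k]$, because the two classes agree in each factor of $\cZ$. Slide its feet off the necks of the earlier handles, and add it to the cells already constructed. This proves the statement for $k-1$.
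\end{proof}

\subsection{Adding the remaining cells}

\begin{proof}[Proof of Proposition \ref{prop:merge}]
Let $\bB'$ consist of the cells of $\bA'$ with nontrivial stabilizer in $\Lambda'$. Distinct conjugates of $Q$ meet trivially. Together with Lemma \ref{lem:norm}(ii), this shows that the feet of $\Delta\times_{\Lambda'}\bB'$ are distinct from each other and from those of $\bB$. So $\bB\cup(\Delta\times_{\Lambda'}\bB')$ is a $\Delta$-attachment to $\wt N$. We will add cells with trivial stabilizers to make its dual graph a tree.

By Theorem \ref{thm:known}(ii), which rests on Hensel--Kielak \cite{HK}, there is a Grushko tree for $\Gamma$ that is invariant under the monodromy. The action of $\Gamma$ on it extends uniquely to $\Delta$. Let $T$ be its barycentric subdivision. Its special vertices, those with nontrivial stabilizer in $\Gamma$, correspond to the components of $\wt N$. Lemma \ref{lem:norm}(ii) applies to the stabilizers of its other vertices and of its edges. We replace two families of subtrees of $T$.

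First, take the components of the subforest formed by all vertices and edges with nontrivial stabilizer in $\Lambda$. Their stabilizers in $\Lambda$ are freely indecomposable, and collapsing them leaves a $\Lambda$-tree with trivial edge stabilizers. So these stabilizers are the conjugates of the Grushko factors of $\Lambda$. The same is true of the stabilizers of the components of $W^1$. Hence the components of the subforest correspond, $\Delta$-equivariantly, to the components of the dual graph of $\bB$, which are trees. Corresponding components contain the same special vertices. We replace each component of the subforest by its partner.

Second, take the subtrees $T^C$, where $C<\Delta$ has order $q$ and $C\cap\Gamma=1$. Such a $C$ lies in a unique conjugate of $\Lambda'$, and so does its normalizer. If $C<\Lambda'$, we replace $T^C$ by the fixed subtree of $C$ in the dual tree of $\bA'$, which has the same special vertices. We extend this equivariantly. The cells used are exactly those of $\Delta\times_{\Lambda'}\bB'$.

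A cyclic $q$-group has only one subgroup of order $q$. So by Lemma \ref{lem:norm}(ii), the subtrees being replaced meet one another only in special vertices, and the same holds for their replacements. All other vertices and edges of $T$ have trivial stabilizers. Whenever such an edge ended at a nonspecial vertex of a replaced subtree, reattach it to a vertex of the replacement. This can be done equivariantly. Each replacement exchanges one tree for another with the same connections to the rest of the graph, so the result is a tree.

Put a sphere at each vertex with trivial stabilizer, and a handle at each edge with trivial stabilizer. There are free orbits available for the feet, since $\Lambda$ and $\Lambda'$ act effectively. Let $W^*$ be the resulting $\Delta$-manifold.

The cells with nontrivial stabilizer in $\Lambda$ are those of $\bB$. So $W^*$ and $\wt M_y$ are both obtained from $W^1$ by attaching cells with trivial $\Lambda$-stabilizers along a tree. Likewise, $W^*$ and $\wt M_{y'}$ are both obtained from $\wt N\#\bB'$ by attaching cells with trivial $\Lambda'$-stabilizers along a tree. Lemma \ref{lem:free} completes the proof.
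\end{proof}

\subsection{Proof of Proposition \ref{prop:frob}}

Since $\cX$ is simply connected, the fibers of $\cE$ are identified with $M$ up to isotopy. Let $\phi:G\to\Mod(M)$ be the monodromy of $\xi$, and put $X=B\Diff_0(M)$. Then $\pi_0X^{hL}$ is the set of lifts of $\phi|_L$ to $B\Diff(M)$, and the centralizer of $\phi(L)$ acts on it. Let $\xi_P$ and $\xi_Q$ be the classes given by $\xi$. They are represented by the actions on $M_y$ and $M_{y'}$.

Proposition \ref{prop:merge} gives an action of $G$ on $M\cong W^*/\Gamma\cong M_y$ extending the action of $P$. Its monodromy agrees with $\phi$ on $P$, and in $\Out(\Gamma)$. The difference is thus a cocycle inflated from $Q$, with values in $\Tw^P$. As $q$ is odd, it is the coboundary of an element $t\in\Tw^P$. Conjugating by $t$, we obtain an action with monodromy $\phi$ whose class over $BP$ is $t\xi_P$.

Both $\xi_P$ and $t\xi_P$ are $G$-invariant. So $\{s\in\Tw^P:s\xi_P=t\xi_P\}$ is a $Q$-invariant coset in a 2-group, and it contains some $s\in\Tw^G$. Conjugating by $s^{-1}$, we obtain an action with monodromy $\phi$ and class $\xi_P$.

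The restriction of this action to $Q$ is conjugate to the action on $M_{y'}$, by a diffeomorphism whose mapping class lies in $\Tw^Q$. Since $|Q|$ is odd, that mapping class is its own norm. So it is a product of twists about $Q$-orbits of spheres of $S_{y'}$. The stabilizer of each sphere acts on it by rotations about an axis, and twisting about that axis commutes with the stabilizer. So the mapping class has a $Q$-equivariant representative, and it fixes $\xi_Q$.

Our action therefore has monodromy $\phi$ and classes $\xi_P$ and $\xi_Q$. By Lemma \ref{lem:detect}, its bundle is $\xi$.\qed

\section{Double Frobenius groups}\label{sec:double}

\begin{prop}\label{prop:double}
Let $G=V\rtimes H$ have odd order, where $V\ne1$ is a $p$-group, and $H=Q\rtimes R$ is a Frobenius group with $Q$ a cyclic $q$-group and $R=\langle r\rangle$ a cyclic $p$-group. Then there is an oriented bundle over $BG$, with reducible fiber, that has no sphere decomposition.
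\end{prop}

Put $P=VR$. We identify $H/R$ with $Q$, written additively. Then $Q$ acts by translations, and $r$ acts by an automorphism that fixes only $0$.

\subsection{The manifold}

Choose $v\in V$ of order $p$. Let $\Sigma$ be a connected $G$-cover of an orientable surface of large genus, branched at four points with monodromies $r,r^{-1},v,v^{-1}$. In $\Sigma/G$, choose an arc $\beta$ joining the last two branch points, and a nonseparating simple closed curve missing $\beta$ and the branch points. A power of the Dehn twist about this curve lifts to a diffeomorphism of $\Sigma$ that commutes with $G$ and is supported in annuli. Let $N$ be its mapping torus. This is a Haken $G$-manifold whose fundamental group has trivial center, so $\Diff_0(N)$ is contractible.

Choose points $w,w'\in N$ with stabilizer $R$, lying over the first two branch points. Attach handles equivariantly between $gw$ and $gw'$, for $g\in G/R$. This defines a $G$-manifold $M$ and a fixed point of $\cH$. Define $\cX$, $\Delta$ and $\wt N$ as in Section \ref{sec:model}, with a fixed base point $*\in\cX$. Let $T$ be the dual tree of $*$, and let $\cY$ be the component of level zero of $\cX$ that contains $*$.

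\begin{lem}\label{lem:Y}
\begin{enumerate}
\item[(i)] If the bundle given by $x\in\cX^{hG}$ has a sphere decomposition, then $x$ is homotopic to a point of $\cY^{hG}$.
\item[(ii)] The fixed sets $\cY^V$ and $\cY^P$ are connected.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may replace each family of parallel spheres by a single sphere, because the space of essential spheres in $S^2\times I$ is contractible \cite{Hat83}. The inclusion of level zero in $\cX$ has homotopy fiber $\Sep_0(M)$. So $x$ comes from a $G$-invariant component of level zero. These components correspond to isotopy classes of sphere systems, and hence to Grushko trees, by \cite[Thm.\ 5.1]{BT}.

The tree $T'$ of our component is a $\Delta$-tree. It has the same elliptic subgroups as $T$, since a subgroup is elliptic exactly when its intersection with $\Gamma$ is. At a vertex of $T$ there are two orbits of edges. Their stabilizers are nonconjugate maximal finite subgroups of the vertex group, each fixing a single line in the vertex manifold. The stabilizer of that line is $R\times\Z$, with $\Z<\Gamma$, and it permutes the feet on the line transitively.

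Thus $T$ is strongly slide-free: if two edges at a vertex have nested stabilizers, they lie in one orbit of the vertex group. By Forester's rigidity theorem \cite{Forester,Guirardel}, $T$ is the only reduced tree with these elliptic subgroups. So $T'$ collapses equivariantly onto $T$. Forgetting the collapsed spheres moves $x$ into $\cY^{hG}$.

(ii) The space $\cY$ is a connected covering of the space $\cY_1$ of $\Gamma$-equivariant handle attachments to $\wt N$ with dual tree $T$. The components of $\wt N$ are contractible, so $\pi_1\cY_1=(\Z/2)^{G/R}$, generated by rotations of the gluing maps.

Let $L$ be $V$ or $P$. A foot with trivial stabilizer in $\Delta_L$ moves in a connected 3-manifold, and its gluing map moves in $\SO(3)$. A foot with nontrivial stabilizer moves on a line that carries only one orbit of feet, and its gluing map moves in $\SO(2)$. So $\cY_1^L$ is connected, and $\pi_1(\cY_1^L)$ maps onto $(\pi_1\cY_1)^L$. As $|L|$ is odd, the latter maps onto the $L$-invariants of the deck group of $\cY\to\cY_1$. Hence $\cY^L$ is connected.
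\end{proof}

\subsection{A trace}

Remove from $N$ all points with nontrivial stabilizer in $V$, and let $N^\circ$ be the quotient by $V$. The same construction on $M$ gives a manifold with the fundamental group of $O=N^\circ\cup\bigcup_it_i$. Here the $t_i$, for $i\in H/R$, are arcs attached to $N^\circ$ at their endpoints, one for each $V$-orbit of handles. The group $H$ acts on $O$. The kernel $\Phi$ of $\pi_1O\to\Delta_V$ is normally generated by the $p$th powers of the meridians.

The construction applies to $M_z$ for every $z\in\cX^V$. It comes with a homomorphism from $\pi_1N^\circ$, defined up to conjugacy, which is constant in families and unchanged by forgetting spheres. The groups $\pi_1N^\circ$ and $\pi_1^{\rm orb}(N/V)$ are centerless free factors of $\pi_1O$ and $\Delta_V$. So the monodromy of a loop in $\cX^V$ has a unique representative $\psi$ that is the identity on $N^\circ$, and $\psi$ induces the identity on $\Delta_V$. We regard $\psi$ as an automorphism of the fundamental groupoid of $O$, based at the endpoints of the $t_i$. By uniqueness, it depends $H$-equivariantly on the loop. We can write
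\[\psi(t_i)=u_it_i,\qquad u_i=\prod_kg_km_kg_k^{-1},\]
where the $g_k$ are paths and the $m_k$ are $(\pm p)$th powers of meridians in $N^\circ$.

The arc $\beta$ gives a free $H$-orbit of annuli in $N^\circ$. Let $\mu_h$, for $h\in H$, be the intersection numbers with these annuli, and extend them by zero on the $t_j$. They are dual to the meridians over the third branch point. Let $n_j(g)$ be the exponent sum of $t_j$ in a path $g$. For $i\ne j$ define
\[Y^h_{ij}(\psi)=\frac1p\sum_k\mu_h(m_k)\,n_j(g_k)\in\Z.\]

To see that this is well defined, let $\mu$ be a sum of some of the $\mu_h$. Let $J^\mu(\zeta)$ be the Fox Jacobian $(\partial\psi(t_i)/\partial t_j)$, evaluated by sending a path $g$ to $\zeta^{\mu(g)}$. It is a matrix over $\Z[\zeta^{\pm1}]$ with $J^\mu(1)=I$. From $\partial(gmg^{-1})/\partial t_j=(1-gmg^{-1})\,\partial g/\partial t_j$ we get
\begin{equation}\label{eq:fox}
(J^{\mu_h})'(1)_{ij}=-p\,Y^h_{ij}\qquad(i\ne j),
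\end{equation}
and the left side is additive in $\mu$.

Each $\psi$ fixes the $m_k$ and preserves the $n_j$, so $Y^h_{ij}$ is a homomorphism. Let $\sM$ be the $\F_p$-vector space with basis the triples $(h,i,j)$ with $i\ne j$. It is a free $\F_pH$-module. Reducing modulo $p$ gives an $H$-equivariant homomorphism
\[\theta=(Y^h_{ij}):\pi_1(\cX^V,*)\to\sM.\]
Define $\lambda:\sM\to\F_p$ by
\[\lambda(Y)=\sum_{h\in Q}\ \sum_{i\ne0}\big(Y^h_{i,ri}-Y^h_{i,r^{-1}i}\big).\]

\begin{lem}\label{lem:trace}
\begin{enumerate}
\item[(i)] The map $\theta$ is surjective, and it vanishes on $\pi_1(\cY^V)$.
\item[(ii)] The functional $\lambda$ vanishes on $\sM^H$, but not on $\sM^R$.
\item[(iii)] The composite $\lambda\theta$ vanishes on $\pi_1(\cX^P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m$ be the $p$th power of the meridian dual to $\mu_h$. Let $g$ be a path from the initial point of $t_i$ that crosses $t_j$ once and crosses no other arc. Slide the initial foot of $t_i$ around $gmg^{-1}$. This gives a loop in $\cH^V$: to pass a foot over a handle, enclose it together with a foot of that handle in a new round sphere, and forget the old sphere.

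The slide acts trivially on $\Gamma$, so its mapping class lies in $\Tw$. Since $\Diff_0(N)$ is contractible, $\pi_1\cH$ injects into $\Mod(M)$. So the square of the loop lifts to a loop in $\cX^V$. Its image under $\theta$ is $\pm2$ times the basis vector $(h,i,j)$. As $p$ is odd, $\theta$ is surjective.

For a loop in $\cY^V$, we have $\psi(t_i)=bt_ib'$, where $b,b'$ are loops in $N^\circ$. So all entries with $i\ne j$ vanish.

(ii) If $Y$ is $Q$-invariant, then $\sum_{h\in Q}Y^h_{ij}$ depends only on $j-i$. Each of the maps $i\mapsto r^{\pm1}i-i$ permutes the nonzero elements of $Q$. So $\lambda(Y)=0$.

On the other hand, fix $i\ne0$ and let $Y$ be the sum of the $R$-orbit of $(1,i,ri)$. Only one term has its first index in $Q$. Also $ri\ne r^{-1}i$, as $r$ has odd order. So $\lambda(Y)=1$.

(iii) For a loop in $\cX^P$, the automorphism $\psi$ commutes with $R$. Let $\nu=\sum_{h\in H}\mu_h$ and $J=J^\nu$. Since $\nu$ is $R$-invariant, $J$ commutes with the permutation matrix of $r$. By the chain rule, $J$ is invertible over $\Z[\zeta^{\pm1}]$.

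So for each eigenvalue $\omega$ of $r$, the determinant of $J$ on the $\omega$-eigenspace is a unit of $\mathbb C[\zeta^{\pm1}]$ with value $1$ at $\zeta=1$. It therefore equals $\zeta^{k_\omega}$ for an integer $k_\omega$, and the trace of $J'(1)$ on this eigenspace is $k_\omega$. As $J$ is real, $k_{\bar\omega}=k_\omega$. Hence
\[\tr\big(J'(1)\,r\big)=\sum_\omega\omega k_\omega=\sum_\omega\bar\omega k_\omega=\tr\big(J'(1)\,r^{-1}\big).\]
The entry $J'(1)_{00}$ cancels from the two sides. By \eqref{eq:fox}, we obtain an equation of integers
\[\sum_{h\in H}\sum_{i\ne0}\big(Y^h_{i,ri}-Y^h_{i,r^{-1}i}\big)=0.\]
By $R$-invariance, this sum is $|R|$ times the corresponding sum over $h\in Q$. So that sum vanishes too.
\end{proof}

\subsection{Proof of Proposition \ref{prop:double}}

Let $Z$ be the $p$-completion of the component of $*$ in $\cX^V$. By Theorem \ref{thm:sullivan}, it is a component of $\wh\cX^{hV}$, compatibly with the action of $H$. The homomorphism $\theta$ gives a pointed $H$-map $Z\to B\sM$. Since $\theta$ is surjective, the Bousfield--Kan tower presents this map as the limit of a tower of fibrations whose fibers are connected simplicial $\F_p$-modules \cite[Ch.\ III]{BK}.

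For a pointed $H$-space $X$, let $F(X)$ be the homotopy fiber of $X^{hH}\to X^{hR}$ over the base point. Since $\sM$ is free,
\[\pi_0F(B\sM)=H^1(H,R;\sM)=\sM^R/\sM^H.\]
The obstructions to lifting a point of $F(B\sM)$ up the tower lie in groups $H^n(H,R;-)$ with $n\ge2$. These vanish by Lemma \ref{lem:stable}. So $\pi_0F(Z)\to\sM^R/\sM^H$ is surjective. By Lemma \ref{lem:trace}(ii), we can choose a point $(\hat x,\gamma)\in F(Z)$ on which $\lambda$ is nonzero. Here $\hat x\in Z^{hH}$, and $\gamma$ is a path from $\hat x$ to $*$ in $Z^{hR}$.

The value of $\lambda$ does not depend on $\gamma$. Indeed, by Theorem \ref{thm:sullivan}, the component of $*$ in $Z^{hR}$ is the completion of the component of $*$ in $\cX^P$. So the image of its fundamental group in $\sM^R$ is $\theta(\pi_1\cX^P)$, on which $\lambda$ vanishes by Lemma \ref{lem:trace}(iii).

We have $Z^{hH}\subset\wh\cX^{hG}$. By Lemma \ref{lem:mix}, there is a point $x\in\cX^{hG}$ that maps to $\hat x$, and to $*$ in $\cX[1/p]^{hG}$. It defines an oriented $M$-bundle over $BG$.

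Suppose that this bundle has a sphere decomposition. By Lemma \ref{lem:Y}(i), we may take $\hat x$ in $\wh\cY^{hG}=(\wh{\cY^V})^{hH}$. The space $(\wh{\cY^V})^{hR}=\wh{\cY^P}$ is connected by Lemma \ref{lem:Y}(ii), so we may take $\gamma$ inside it. Then $(\hat x,\gamma)$ comes from $F(\wh{\cY^V})$. But $\cY^V$ is connected and $\theta$ vanishes on its fundamental group, so the pointed $H$-map $\wh{\cY^V}\to B\sM$ is trivial. Hence $\lambda(\hat x,\gamma)=0$, a contradiction.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lem}\label{lem:groups}
A finite group that is not admissible satisfies the hypothesis of Proposition \ref{prop:counter} or of Proposition \ref{prop:double}.
\end{lem}

\begin{proof}
Suppose that $G$ has none of the subgroups listed in Proposition \ref{prop:counter}, and that $|G|$ is not a prime power. Then every element of $G$ has prime power order.

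First let $|G|$ be odd. Then $G$ is solvable \cite{FT}. By Higman's classification of solvable groups whose elements all have prime power order \cite{Higman}, there are two possibilities. Either $G$ is a Frobenius group whose kernel and complement have prime power order, or it has the form in Proposition \ref{prop:double}. In the first case it is admissible.

Now let $|G|$ be even. Any two involutions generate a 2-group. By the Baer--Suzuki theorem, all involutions lie in the largest normal 2-subgroup $P$.

Suppose that $G/P$ has even order. By the same theorem, an involution of $G/P$ inverts an element of odd prime order $q$. By the Frattini argument, some subgroup $C<G$ of order $q$ has a normalizer of even order. An involution in this normalizer lies in $P$, so it centralizes $C$. This gives an element of order $2q$, which is impossible.

Hence $G=P\rtimes Q$ is a Frobenius group with $|Q|$ odd. A Frobenius complement has nontrivial center, so $Q$ is a $q$-group. If $q=3$, then an element of order three and an involution in the center of $P$ generate $A_4$. So $q\ne3$, and $G$ is admissible.
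\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (c)$\Rightarrow$(b) is Proposition \ref{prop:prime} for prime manifolds, and Propositions \ref{prop:pgroup} and \ref{prop:frob} for the others. The implication (b)$\Rightarrow$(a) is Theorem \ref{thm:known}(i). Finally, (a)$\Rightarrow$(c) follows from Lemma \ref{lem:groups} and Propositions \ref{prop:counter} and \ref{prop:double}.
\end{proof}

\begin{thebibliography}{DMN89}\small

\bibitem[B+26]{survey} P.~Bader, R.~Boyd, G.~Carfora, G.~Corrigan, D.~Galvin, C.~Nagy, J.~Nicholson, W.~Niu, I.~Nonino, M.~Pencovitch and M.~Powell, \emph{A survey on mapping class groups of 3-manifolds}, arXiv:2609.00233.

\bibitem[BBS24]{BBS1} R.~Boyd, C.~Bregman and J.~Steinebrunner, \emph{Moduli spaces of 3-manifolds with boundary are finite}, arXiv:2404.12748.

\bibitem[BBS26]{BBS2} R.~Boyd, C.~Bregman and J.~Steinebrunner, \emph{The prime decomposition fibre sequence for moduli spaces of reducible 3-manifolds}, arXiv:2604.02099.

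\bibitem[BK72]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BT26]{BT} C.~Bregman and B.~Tshishiku, \emph{Sphere decomposition for finite subgroups of 3-manifold mapping class groups}, arXiv:2610.31798.

\bibitem[Car91]{Carlsson} G.~Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture}, Invent. Math. 103 (1991).

\bibitem[DDK77]{DDK} E.~Dror, W.~G. Dwyer and D.~M. Kan, \emph{An arithmetic square for virtually nilpotent spaces}, Illinois J. Math. 21 (1977).

\bibitem[DMN89]{DMN} W.~Dwyer, H.~Miller and J.~Neisendorfer, \emph{Fibrewise completion and unstable Adams spectral sequences}, Israel J. Math. 66 (1989).

\bibitem[DZ87]{DZ} W.~Dwyer and A.~Zabrodsky, \emph{Maps between classifying spaces}, in Algebraic topology, Barcelona 1986, Lecture Notes in Math. 1298, Springer, 1987.

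\bibitem[For02]{Forester} M.~Forester, \emph{Deformation and rigidity of simplicial group actions on trees}, Geom. Topol. 6 (2002).

\bibitem[FT63]{FT} W.~Feit and J.~G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. 13 (1963).

\bibitem[GL07]{GL} V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. 94 (2007).

\bibitem[Gui03]{Guirardel} V.~Guirardel, \emph{A very short proof of Forester's rigidity result}, Geom. Topol. 7 (2003).

\bibitem[Hat81]{Hat81} A.~Hatcher, \emph{On the diffeomorphism group of $S^1\times S^2$}, Proc. Amer. Math. Soc. 83 (1981).

\bibitem[Hat83]{Hat83} A.~Hatcher, \emph{A proof of the Smale conjecture}, Ann. of Math. 117 (1983).

\bibitem[Hig57]{Higman} G.~Higman, \emph{Finite groups in which every element has prime power order}, J. London Math. Soc. 32 (1957).

\bibitem[HK18]{HK} S.~Hensel and D.~Kielak, \emph{Nielsen realization by gluing: limit groups and free products}, Michigan Math. J. 67 (2018).

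\bibitem[HW10]{HW} A.~Hatcher and N.~Wahl, \emph{Stabilization for mapping class groups of 3-manifolds}, Duke Math. J. 155 (2010).

\bibitem[Ker83]{Kerckhoff} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983).

\bibitem[KPT26]{KPT} S.~Kang, J.~Park and M.~Taniguchi, \emph{Non-kinetic homotopy coherent actions on four-manifolds}, arXiv:2607.24548.

\bibitem[KR26]{KR} M.~Krannich and O.~Randal-Williams, \emph{Some homotopy coherent finite group actions on spheres}, arXiv:2607.15979.

\bibitem[Lan92]{Lannes} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992).

\bibitem[LR10]{LR} K.~B. Lee and F.~Raymond, \emph{Seifert fiberings}, Math. Surveys Monogr. 166, Amer. Math. Soc., 2010.

\bibitem[Mor93]{Morita} S.~Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. 70 (1993).

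\bibitem[MY80]{MY} W.~Meeks and S.-T. Yau, \emph{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. 112 (1980).

\bibitem[Par21]{Pardon} J.~Pardon, \emph{Smoothing finite group actions on three-manifolds}, Duke Math. J. 170 (2021).

\bibitem[Sma59]{Smale} S.~Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. 10 (1959).

\bibitem[Zim82]{Zim} B.~Zimmermann, \emph{Das Nielsensche Realisierungsproblem f\"ur hinreichend gro\ss e 3-Mannigfaltigkeiten}, Math. Z. 180 (1982).

\end{thebibliography}

\end{document}
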